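\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4-1}
\newcommand{\xz}{x_{\mathrm{zpf}}}
\newcommand{\fsr}{\omega_{\mathrm{FSR}}}
\newcommand{\Ain}{\mathbf{A}_{\mathrm{in}}}
\newcommand{\Aout}{\mathbf{A}_{\mathrm{out}}}
\newcommand{\Bin}{\mathbf{B}_{\mathrm{in}}}
\newcommand{\Bout}{\mathbf{B}_{\mathrm{out}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\NL}{N_{\mathrm{L}}}
\newcommand{\hc}{\tilde{\mathrm{h}}.\mathrm{c}.}

\begin{document}

\title{Langevin equations for a general one-sided optomechanical cavity: three coupling constants and a uniform error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Langevin equations of optomechanics with dispersive and dissipative coupling are usually obtained from a model Hamiltonian. A recent comparison with the wave equations of two interferometers concluded that they need a lower limit on the cavity decay rate, and that a position-dependent decay rate need not generate dissipative coupling.
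Here we derive the output field and the stochastic backaction force for any lossless reciprocal network of mirrors and beam splitters with one open port.
Near an isolated resonance they take the Langevin form with three coupling constants. These are the position derivatives of the resonance frequency, of the decay rate, and of the background reflection phase.
We prove an explicit error bound, which involves no lower limit on the decay rate.
The dissipative constant is always given by the full derivative of the decay rate; in the Fabry-Perot cavity it is small but not zero.
We also show that reciprocity makes the backaction amplitude real.
The Fano cancellation of the heating noise, which was reported to be lifted beyond the single-mode approximation, is found to be exact at any finesse in the Michelson-Sagnac interferometer and in one-sided cavities with a membrane.
\end{abstract}
\maketitle

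\section{Introduction}
A mechanical oscillator can act on an optical cavity by shifting its resonance frequency or by changing its decay rate.
The first mechanism, the \emph{dispersive coupling}, underlies most of cavity optomechanics~\cite{Aspelmeyer}.
The second, the \emph{dissipative coupling}, was introduced by Elste, Girvin, and Clerk~\cite{Elste}.
It produces a Fano zero in the spectrum of the backaction force, which allows ground-state cooling without resolved sidebands~\cite{Elste,Weiss}.
It occurs in the modified Michelson-Sagnac interferometer (MMSI)~\cite{Xuereb,Tarabrin,Sawadsky} and in asymmetric cavities with a membrane~\cite{Yanay}.

The usual theory of these effects rests on single-mode quantum Langevin equations. They can be tested against the input-output relations that follow from the wave equations of a device~\cite{Danilishin,Tarabrin,Khalili}.
Following Tagantsev~\cite{T26}, we call the two descriptions L-formalism and IO-formalism.
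Reference~\cite{T26} carried out this test for the Fabry-Perot cavity and MMSI and reached three conclusions.
First, L-formalism requires
\begin{equation}
\label{old}
\frac{\fsr}{2\pi}\gg\gamma\gg\frac{2\pi(\Delta+\Omega)^2}{\fsr},
\end{equation}
where $\gamma$ is the decay rate, $\fsr$ the free spectral range, $\Delta$ the laser detuning, and $\Omega$ the sideband frequency.
Second, dissipative coupling requires a modulated transparency of the input mirror, so that the Fabry-Perot cavity has none.
Third, L-formalism misses a phase factor and, in some regimes, a term in the boundary condition.
In addition, the refined MMSI spectra of Refs.~\cite{T20,T26} contain a positive term that fills the Fano zero.

In the present paper, we treat every lossless reciprocal network with one open port.
Our main result, Eq.~(\ref{main}), is that near an isolated resonance such a network obeys Langevin equations with three coupling constants, with an explicit error bound and no lower limit on $\gamma$.
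The third constant accounts for the boundary term of Ref.~\cite{T26} and also enters the force.
The first two conclusions quoted above have to be revised, and the Fano zero turns out to be displaced but not filled.

Several ingredients are known.
The static optical force is a derivative of the scattering phase~\cite{Rakich,Ambichl}.
The two usual coupling constants have been computed from the shift of a complex eigenfrequency~\cite{Primo}.
For immobile cavities, few-mode equations can be derived from first principles~\cite{Lentrodt}, and time reversal ties the coupling phase to the background scattering~\cite{Fan,Beutel}.
Time reversal also constrains the sidebands of slowly driven scatterers~\cite{Moskalets}.
Closest to our result on the Fano zero is the work of Yanay, Sankey, and Clerk~\cite{Yanay}, who found an exact zero in a two-mode Langevin model.
What we add is the reduction of a general network at finite $\Omega$, with a controlled error, and the exact cancellation with all modes kept.

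Section~\ref{L} presents L-formalism with the third constant.
Sections~\ref{O} and \ref{OM} apply IO-formalism to the optical and the optomechanical network.
Section~\ref{Ex} solves the Fabry-Perot cavity and MMSI.
The results are discussed in Sect.~\ref{Di} and summarized in Sect.~\ref{Su}.
The error bound is proved in Appendix~\ref{App}.

\section{Langevin equation framework}
\label{L}
A one-sided cavity with resonance frequency $\omega_c$ is driven at frequency $\omega$ with the flux-normalized amplitude $A_0$.
The oscillator has frequency $\omega_m$, coordinate $x$, and zero-point amplitude $\xz$.
A prime always means that a function of frequency is taken at the sideband $\omega'=\omega+\Omega$.
We write
\begin{equation}
\Delta=\omega-\omega_c,\qquad D=\gamma/2-i\Delta,\qquad \bar D=\gamma/2+i\Delta .
\end{equation}

We extend the model of Ref.~\cite{Elste} by letting the light acquire a background phase $\eta(\omega,x)$ on its way in, and the same phase on its way out.
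There are then three coupling constants,
\begin{equation}
\label{g}
g_\omega=-\xz\,\partial_x\omega_c,\qquad
g_\gamma=-\tfrac12\xz\,\partial_x\gamma,\qquad
g_\phi=2\xz\,\partial_x\eta\big|_{\omega=\omega_c},
\end{equation}
where $\eta$ is differentiated at fixed $\omega$.
The phase at $x=0$ is absorbed in the amplitudes $B_0=e^{i\eta}A_0$, $\Bin=e^{i\eta'}\Ain$, and $\Bout=e^{-i\eta'}\Aout$, where $\Ain(\Omega)$ and $\Aout(\Omega)$ are the fluctuations of the physical fields.
With $a_0=\sqrt\gamma B_0/D$, the linearized equations for the cavity field $\mathbf a(\Omega)$, the output field, and the force are
\begin{equation}
\label{La}
D'\mathbf a=\sqrt\gamma\,\Bin+\Big[ig_\omega a_0+g_\gamma\Big(a_0-\frac{B_0}{\sqrt\gamma}\Big)+\frac i2 g_\phi\sqrt\gamma B_0\Big]\frac{\mathbf x}{\xz},
\end{equation}
\begin{equation}
\label{Lout}
\Bin+\Bout=\sqrt\gamma\,\mathbf a-\Big[\frac{g_\gamma a_0}{\sqrt\gamma}+ig_\phi\Big(B_0-\frac{\sqrt\gamma a_0}{2}\Big)\Big]\frac{\mathbf x}{\xz},
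\end{equation}
\begin{multline}
\label{LF}
\frac{\xz}{\hbar}\mathbf F=g_\omega a_0^*\mathbf a+ig_\gamma\frac{a_0^*\Bin-B_0^*\mathbf a}{\sqrt\gamma}\\
+\frac{g_\phi}{2}\big[B_0^*\Bin+(\sqrt\gamma a_0-B_0)^*(\sqrt\gamma\,\mathbf a-\Bin)\big]+\hc
\end{multline}
Here $\hc$ is the Hermitian conjugate at $-\Omega$.
The $g_\phi$ terms in Eqs.~(\ref{La}) and (\ref{Lout}) come from expanding the two phase factors in $x$.
The one in Eq.~(\ref{LF}) is the pressure of the incoming and outgoing light.
For $g_\phi=0$ these are the standard equations~\cite{Elste,Xuereb}.

Let us eliminate $\mathbf a$ and keep the stochastic part of the force, that is, the part independent of $\mathbf x$. This gives
\begin{equation}
\label{Lsol}
\Bout=\frac{\bar D'}{D'}\Bin+i\frac{\NL}{DD'}B_0\mathbf x,\qquad
\mathbf F=\hbar\frac{\NL}{\bar DD'}B_0^*\Bin+\hc,
\end{equation}
\begin{equation}
\label{NL}
\xz \NL(\omega,\omega')=\gamma g_\omega+g_\gamma(\Delta+\Delta')+g_\phi\big(\Delta\Delta'+\gamma^2/4\big).
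\end{equation}
For vacuum input noise, the spectrum $S(\Omega)=\int dt\,e^{i\Omega t}\langle\mathbf F(t)\mathbf F(0)\rangle$ is
\begin{equation}
\label{SL}
S(\Omega)=\hbar^2|A_0|^2\frac{\NL^2}{|DD'|^2}.
\end{equation}
Both observables are thus governed by one function, $\NL$, which we call the backaction amplitude.
So far this is a model. We now derive it.

\section{Optical network: input-output relations approach}
\label{O}
We consider a finite number of thin elements, such as mirrors, membranes, and beam splitters, joined by single-mode lines of arbitrary lengths.
One line is open, and the input and output fields are taken at a fixed reference plane in it.
Each element transforms its incoming amplitudes $u$ into outgoing amplitudes $v=\mathsf m u$.
The matrix $\mathsf m$ is frequency independent, unitary (no loss), and symmetric (reciprocity).

Some of the elements are movable. We label the line ends that touch them by $e$.
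A displacement $x$ lengthens the line at the end $e$ by $\sigma_ex$, with $|\sigma_e|\le1$.
For example, $\sigma_e=\pm1$ on the two sides of a membrane.
We choose a length $\ell$ such that the pieces of line of length $\ell$ adjacent to these ends do not overlap and lie on the inner side of the reference plane.

In this section $x=0$. Let a wave $e^{-i\omega t}$ of unit amplitude be incident.
We denote the reflected amplitude by $\R(\omega)$ and collect all $u_e$ and $v_e$ in a vector $w(\omega)$.
Both are meromorphic in $\omega$.
Their poles are eigenfrequencies, that is, frequencies at which a nonzero solution exists without an incident wave.
Real eigenfrequencies, if there are any, are isolated, and we exclude them as values of $\omega$ and $\omega'$.

The first property we need is flux conservation.
Let $y=\mathrm{Im}\,\omega$.
The elements conserve the sum of the squared moduli of the amplitudes, while along a line the squared modulus varies as $e^{-2ys/c}$ with the distance $s$ travelled.
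Summing over the network, we get
\begin{equation}
\label{flux}
1-|\R|^2=2y\,\mathcal E,
\end{equation}
where $\mathcal E$ is the integral $\int ds/c$ of the squared moduli of all running waves inside the reference plane.
The same balance without an incident wave shows that there are no eigenfrequencies with $y>0$.
For $y\to0$, Eq.~(\ref{flux}) is the familiar relation $\mathcal E=\partial_\omega\arg\R$~\cite{Smith}.
Keeping in $\mathcal E$ only the pieces of length $\ell$, and using $\int_0^\ell e^{-2|y|s/c}ds\ge\ell e^{-|y|\ell/c}$, we find
\begin{equation}
\label{wbound}
\|w\|^2\le\frac c\ell\,e^{|y|\ell/c}\,\frac{1-|\R|^2}{2y}.
\end{equation}

The second property is time-reversal symmetry.
Since $\mathsf m$ is unitary and symmetric, $v=\mathsf mu$ implies $u^*=\mathsf mv^*$.
At real $\omega$, conjugating all amplitudes and reversing all directions therefore gives another solution, whose incident amplitude is $\R^*$.
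By uniqueness,
\begin{equation}
\label{TR}
w^*=\R^*Jw,
\end{equation}
where the matrix $J$ exchanges $u_e$ and $v_e$.

Now let $\omega_p=\omega_c-i\gamma/2$, with $\omega_c>0$, be a simple pole of $\R$. This defines $\omega_c$ and $\gamma$ at any finesse.
Because $|\R|=1$ on the real axis, $\omega_p^*$ is a simple zero. We define the background phase $\eta$ and the background delay $T_b$ by
\begin{equation}
\label{fact}
\R=e^{2i\eta}\,\frac{\bar D}{D},\qquad T_b=2\,\partial_\omega\eta\big|_{\omega=\omega_c}.
\end{equation}
The phase $\eta$ is real at real $\omega$. It is analytic in any disc around $\omega_c$ that contains no other eigenfrequency.
Finally, we remove the resonance from the field by setting
\begin{equation}
\label{chi}
\chi(\omega)=\sqrt{\omega/c}\;e^{-i\eta}D\,w(\omega).
\end{equation}
Equation~(\ref{TR}) then reads $\chi^*=J\chi$ at real $\omega>0$.

\section{Optomechanical network: input-output relations approach}
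\label{OM}
\subsection{Exact linearized relations}
A moving element applies its matrix to the vector potentials at its instantaneous position.
To first order in $x$, the incoming and outgoing potentials at the mean position obey~\cite{Jaekel,Danilishin}
\begin{equation}
\label{move}
\mathcal V_e(t+\sigma_ex/c)=\sum\nolimits_{j}\mathsf m_{ej}\,\mathcal U_{j}(t-\sigma_{j}x/c).
\end{equation}
Expanding in $x$, we see that each wave at the end $e$ acquires a sideband equal to $i\omega\sigma_e\mathbf x(\Omega)/c$ times its carrier.
A flux-normalized amplitude is proportional to the potential times the square root of its frequency.
In this normalization, the vector of sideband sources is
\begin{equation}
\label{source}
\mathbf s=i\frac{\sqrt{\omega\omega'}}{c}\,\sigma w\,A_0\mathbf x,
\end{equation}
where the diagonal matrix $\sigma$ multiplies $u_e$ and $v_e$ by $\sigma_e$.
We assume only that $|\Omega|<\omega$.

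To find the output, multiply each sideband amplitude by the conjugate of the corresponding amplitude of the unit solution at $\omega'$.
The sum of these products is conserved by the lines and the elements, and it changes only at the sources.
Hence $\R'^*\Aout-\Ain=w'^\dag\mathbf s$.
The force is the sum of the radiation pressures at the ends $e$, weighted with $\sigma_e$.
In the momentum flux of a running wave, the product of the carrier and a sideband enters with the factor $\hbar\sqrt{\omega\omega'}/c$.
For the output field and the stochastic force we thus have
\begin{equation}
\label{exact}
\Aout=\R'\big[\Ain+if(\omega',\omega)A_0\mathbf x\big],\qquad
\mathbf F=\hbar f(\omega,\omega')A_0^*\Ain+\hc,
\end{equation}
\begin{equation}
\label{f}
f(\omega,\omega')=\frac{\sqrt{\omega\omega'}}{c}\,w^\dag\sigma w'.
\end{equation}

Inserting Eq.~(\ref{chi}) and $\chi^*=J\chi$, we obtain
\begin{equation}
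\label{N}
f(\omega,\omega')=e^{i(\eta'-\eta)}\frac{N(\omega,\omega')}{\bar DD'},\qquad
N(\omega,\omega')=\chi^\top J\sigma\chi'.
\end{equation}
The real symmetric matrices $J$ and $\sigma$ commute, and $J^2=1$.
It follows that $N$ is \emph{symmetric} in its arguments and \emph{real} at real frequencies.
With Eq.~(\ref{fact}), the relations (\ref{exact}) become Eqs.~(\ref{Lsol}) and (\ref{SL}) with $N$ in place of $\NL$.
This holds at any finesse and any detuning. The whole error of L-formalism in these observables is the difference $N-\NL$.

\subsection{Reduction to the Langevin equations}
Consider a static displacement.
In the upper half-plane $\R$ is analytic in $\omega$ and $x$, so its simple zero $\omega_p^*$ moves smoothly with $x$.
Equations (\ref{fact}) and (\ref{g}) therefore define the three coupling constants from the static reflection coefficient alone.

At $\Omega=0$, Eq.~(\ref{exact}) gives $\partial_x\R=i\R f(\omega,\omega)$, which is the known static relation~\cite{Rakich,Ambichl}.
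Differentiating Eq.~(\ref{fact}), we find
\begin{equation}
\label{diag}
\xz N(\omega,\omega)=\gamma g_\omega+2g_\gamma\Delta+2\xz\,\partial_x\eta(\omega)\,\big(\Delta^2+\gamma^2/4\big).
\end{equation}
This identity continues analytically to $\omega_p^*$, where $\partial_x\eta$ is regular. Hence
\begin{equation}
\label{pole}
\xz N(\omega_p^*,\omega_p^*)=\gamma(g_\omega+ig_\gamma).
\end{equation}
The static data thus fix $N$ on the diagonal. The symmetry of $N$ forbids a term linear in $\omega'-\omega$, which is why the same data also control the sidebands.

To state this quantitatively, let $\Lambda_0$ be the distance from $\omega_c$ to the nearest eigenfrequency other than $\omega_p$. Choose any $\Lambda>0$ with
\begin{equation}
\label{Lambda}
4\Lambda\le\min\{\Lambda_0,\;1/T_b,\;c/\ell,\;\omega_c\}.
\end{equation}
For a simple cavity, $\Lambda$ is a fixed fraction of $\fsr$. Define
\begin{equation}
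\label{W}
\varepsilon=\frac{|D|}{\Lambda},\qquad
W^2=\frac{\omega_c}{\ell}\big(\gamma+T_b|D|^2\big),\qquad
W_\Lambda^2=\frac{\omega_c}{\ell}\big(\gamma+T_b\Lambda^2\big).
\end{equation}
Our main result is the following.
\emph{For every network of Sect.~\ref{O}, if}
\begin{equation}
\label{range}
\gamma\le\Lambda,\qquad|\Delta|\le\Lambda/2,\qquad|\Delta+\Omega|\le\Lambda/2,
\end{equation}
\emph{then $|N|\le3WW'$, and the amplitude (\ref{NL}) with the constants (\ref{g}) satisfies}
\begin{equation}
\label{main}
|N-\NL|\le40\,W_\Lambda\big(W\varepsilon'^2+W'\varepsilon^2\big)\le40\,(\varepsilon+\varepsilon')\,WW'.
\end{equation}
The proof is given in Appendix~\ref{App}. We have not optimized the numerical factors.

The error is measured against the scale $WW'$, which the Fabry-Perot cavity attains (Sect.~\ref{Ex}).
It cannot be measured against $N$ itself, because $N$ may vanish.

\section{Fabry-Perot cavity and Michelson-Sagnac interferometer}
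\label{Ex}
Both systems consist of an input mirror, real or effective, and a perfect backstop mirror at a distance $L$.
Their wave equations have been solved before~\cite{Danilishin,Tarabrin}. We need the solutions in a form that displays the real amplitude.
The input mirror has the matrix
\begin{equation}
\label{M}
\mathbb M=\begin{pmatrix}\rho&\tau\\ \tau&-\rho^*\end{pmatrix},\qquad \rho=|\rho|e^{i\mu},\qquad 0<|\rho|<1,
\end{equation}
with real $\tau$; the first index refers to the inner side.
Let $T=2L/c=2\pi/\fsr$ and $Z=-e^{i\omega T}$.
The amplitudes incident on the mirror form the vector
\begin{equation}
\label{C}
C=\Big(\frac{\tau Z}{1-\rho Z},\;1\Big)^{\!\top}.
\end{equation}
The eigenfrequencies obey $\rho Z=1$, so $|\rho|=e^{-\gamma T/2}$. With $\theta=\Delta T/2$ we have $\rho Z=|\rho|e^{2i\theta}$ and
\begin{equation}
\label{RFP}
1-\rho Z=2\sqrt{|\rho|}\,e^{i\theta}\sinh\frac{DT}{2},\qquad
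\R=e^{-i\mu}\,\frac{\sinh(\bar DT/2)}{\sinh(DT/2)}.
\end{equation}
It follows that $T_b=T\coth(\gamma T/4)-4/\gamma\le\gamma T^2/12$.
If the input mirror moves, we shift the reference plane outwards by $\ell\le L$. This adds at most $T$ to $T_b$ and leaves $N$ unchanged.
In all cases $\Lambda=1/(5T)$ satisfies Eq.~(\ref{Lambda}) for every $\gamma\le\Lambda$.

\subsection{Movable backstop mirror}
There is one movable end, with $\sigma_e=1$ and $v_e=-u_e$.
Up to a constant phase, $u_e=\tau/[2\sqrt{|\rho|}\sinh(DT/2)]$.
Since $\tau^2=2|\rho|\sinh(\gamma T/2)$, Eqs.~(\ref{f}) and (\ref{N}) give
\begin{equation}
\label{Nback}
N=\frac{\gamma\sqrt{\omega\omega'}}{L}\,pp',\qquad
p=\sqrt{\frac{\sinh(\gamma T/2)}{\gamma T/2}}\;\left|\frac{DT/2}{\sinh(DT/2)}\right|.
\end{equation}
The factor $p=1+O(|D|^2T^2)$ is even in $\Delta$. With $\ell=L$ we have $N\approx WW'$.
The pole scales as $1/L$, so that
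\begin{equation}
\label{gback}
g_\omega=\frac{\omega_c}{L}\xz,\qquad g_\gamma=\frac{\gamma}{2L}\xz,\qquad g_\phi\approx\frac{\gamma T^2}{12}g_\omega .
\end{equation}

\subsection{Movable input mirror and MMSI}
\label{MS}
In MMSI the beam splitter and the membrane form an effective mirror (\ref{M}) with~\cite{Tarabrin,T26}
\begin{equation}
\rho=-\beta t+\alpha r\cos\psi+ir\sin\psi,\qquad \tau=\alpha t+\beta r\cos\psi .
\end{equation}
Here $r$ and $t$ describe the membrane, $\alpha$ and $\beta$ (with $\alpha^2+\beta^2=1$) describe the beam splitter, and $\psi/2$ is the propagation phase over the offset of the membrane from its symmetric position.
As in Ref.~\cite{T26}, we take the mean value of $\psi$ to be frequency independent.
The Fabry-Perot cavity with a movable input mirror is the case $\alpha=1$, $\beta=0$, for which this is no approximation.

The membrane acts with the matrix $\mathsf m=e^{i\sigma\psi/2}\mathsf m_0e^{i\sigma\psi/2}$, where now $\sigma=\mathrm{diag}(1,-1)$.
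We have $u=OC$ and $\mathbb M=O^\top\mathsf mO$, where $O$ is the real orthogonal matrix of the beam splitter.
Let a dot denote $\partial_\psi$. Then $\sigma+\mathsf m^\dag\sigma\mathsf m=-2i\mathsf m^\dag\dot{\mathsf m}$.
Together with $\mathbb MC=\R C^*$, this turns Eq.~(\ref{f}) into
\begin{equation}
f=-2i\frac{\sqrt{\omega\omega'}}{c}\,\R^*\,C^\top\dot{\mathbb M}C'.
\end{equation}
Using Eq.~(\ref{C}) and $\tau^2=1-|\rho|^2$, we find
\begin{equation}
(1-\rho Z)(1-\rho Z')\,C^\top\dot{\mathbb M}C'=\dot\rho ZZ'-\dot\rho^*-i|\rho|^2\dot\mu\,(Z+Z').
\end{equation}
We assume $\dot\rho\ne0$ and write $\dot\rho/\rho=iKe^{-i\vartheta}$ with $K>0$. Equation~(\ref{RFP}) then yields
\begin{equation}
\label{fMS}
f=\frac{\sqrt{\omega\omega'}}{c}\,\frac{K\,n}{\sinh(\bar DT/2)\sinh(D'T/2)},
\end{equation}
\begin{equation}
\label{n}
n=\cos(\theta+\theta'-\vartheta)-|\rho|\cos\vartheta\,\cos(\theta-\theta').
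\end{equation}
The spectrum at any finesse is $S(\Omega)=\hbar^2|A_0f|^2$.

A displacement changes $\psi$ by $2\omega x/c$. The pole condition and Eq.~(\ref{RFP}) therefore give
\begin{equation}
\label{gMS}
g_\omega-ig_\gamma=\frac{\omega_p\xz}{L}Ke^{-i\vartheta},\qquad g_\phi\approx-Tg_\omega,
\end{equation}
the latter at high finesse.
As a check, for small $\gamma T$, $\theta$, and $\theta'$,
\begin{equation}
n\approx\frac T2\big[(\gamma-T\Delta\Delta')\cos\vartheta+(\Delta+\Delta')\sin\vartheta\big],
\end{equation}
which reproduces the three terms of Eq.~(\ref{NL}) to leading order.

\section{Discussion}
\label{Di}
\subsection{The range of applicability}
By Eq.~(\ref{main}), the three-constant equations need only
\begin{equation}
\label{new}
\gamma,\;|\Delta|,\;|\Delta+\Omega|\ll\Lambda .
\end{equation}
The ratio $T\Delta'^2/\gamma$, which Eq.~(\ref{old}) requires to be small, is arbitrary.
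For instance, as $\gamma\to0$ the correction factor in Eq.~(\ref{Nback}) tends to $p=\theta/\sin\theta$, which stays close to one.

The lower limit in Eq.~(\ref{old}) was obtained by expanding the inverse response of the wave that arrives at the input mirror from inside,
\begin{equation}
\frac{e^{-i\Delta'T}-|\rho|}{T}=\frac{2\sqrt{|\rho|}}{T}\,e^{-i\Delta'T/2}\sinh\frac{D'T}{2},
\end{equation}
and comparing the term $T\Delta'^2/2$ with $\gamma/2$.
The right-hand side shows that this term comes from the propagation phase between the mirrors. That phase can be absorbed in the definition of $\mathbf a$.

A lower limit does appear if $g_\phi$ is omitted.
For a movable input mirror, Eqs.~(\ref{NL}) and (\ref{gMS}) show that the standard dispersive spectrum must be multiplied, to leading order, by
\begin{equation}
\label{factor}
\big[1-T\Delta(\Delta+\Omega)/\gamma\big]^2 .
\end{equation}
When $|\Delta+\Omega|\ll|\Delta|$, this factor can vanish even though Eq.~(\ref{old}) holds.
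For the two-constant force spectrum, Eq.~(\ref{old}) is therefore neither necessary (movable backstop mirror) nor sufficient (movable input mirror).

The order of the first bound in Eq.~(\ref{main}) cannot be improved in general by any theory built on $\R(\omega,x)$.
To see this, fix the backstop mirror and change the length with a folding mirror at a distance $s$ from it, with $\sigma_e=1/2$ at both its ends.
Then $\R(\omega,x)$ is the same as for the movable backstop mirror, while Eq.~(\ref{f}) multiplies the amplitude (\ref{Nback}) by $\cos(\Omega s/c)$.
For $s\sim L$ the two systems differ by a relative amount of order $(\Omega T)^2$. This is the order of the bound, since here $W_\Lambda\approx W$.

\subsection{The generation of the dissipative coupling}
Equation~(\ref{pole}) is exact. Any Langevin model that has the correct amplitude at the resonance pole must therefore use the full derivative $\partial_x\gamma$, whether it comes from a change of transparency or of length.

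For the Fabry-Perot cavity this can be verified at real frequencies.
The $g_\gamma$ term is the only term of Eq.~(\ref{NL}) that is odd under $(\Delta,\Omega)\to(-\Delta,-\Omega)$.
Let us compare these two settings at equal photon flux.
The even factors $p$ cancel, and Eq.~(\ref{Nback}) gives, at any finesse,
\begin{equation}
\label{asym}
\frac{S(\Omega)|_{\Delta}}{S(-\Omega)|_{-\Delta}}
=\frac{(\omega_c+\Delta)(\omega_c+\Delta')}{(\omega_c-\Delta)(\omega_c-\Delta')}
=1+\frac{2(2\Delta+\Omega)}{\omega_c}+O(\omega_c^{-2}).
\end{equation}
With $g_\gamma=0$ this ratio would equal one for any $g_\phi$.
The spectrum of Ref.~\cite{Elste} gives $1+4(g_\gamma/g_\omega)(2\Delta+\Omega)/\gamma$ to first order in $g_\gamma$.
With the constants (\ref{gback}), this coincides with Eq.~(\ref{asym}).

The Fabry-Perot cavity thus has the dissipative coupling that the standard theory assigns to it.
The effect is tiny, since $g_\gamma/g_\omega=\gamma/2\omega_c$, and neglecting it is a good approximation in practice.
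It is absent from Ref.~\cite{T26} because the factor $\sqrt{\omega\omega'}$ is there replaced by $\omega_c$, which discards terms of exactly this order.

\subsection{The boundary condition and the phase factor}
Reference~\cite{T26} noted that the fields of L-formalism differ from the physical ones by phase factors.
Equation~(\ref{fact}) determines them for any network: each is half of the background reflection phase.
The value of $\eta$ drops out of Eq.~(\ref{SL}), but its derivative with respect to $x$ is a coupling constant.

With $g_\phi=-Tg_\omega$, the term $-ig_\phi B_0\mathbf x/\xz$ in Eq.~(\ref{Lout}) is the additional boundary term of Ref.~\cite{T26}.
It has a counterpart in the force (\ref{LF}), which produces the factor (\ref{factor}).

The equal division of the phase between input and output is required by reciprocity.
Suppose that the whole phase were placed at the output.
The last term of Eq.~(\ref{NL}) would then enter the force as $g_\phi D\bar D'$, which adds $ig_\phi\gamma\Omega/2$ to $\xz\NL$.
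For $g_\phi=-Tg_\omega$, this adds $-ig_\omega L\Omega/c$ to $\xz\NL/\gamma$.
The same imaginary term appears in the Appendix of Ref.~\cite{T26}, where it fills the Fano zero.
Since the exact amplitude is real, such a term can arise in a reciprocal system only from an incomplete expansion.

\subsection{The cancellation of the backaction noise}
At weak coupling, the heating and cooling rates are proportional to $S(-\omega_m)$ and $S(\omega_m)$, respectively~\cite{Marquardt}.
Because $N$ is real, $S$ has an exact zero wherever $N$ changes sign.
For any network, a zero therefore lies between two detunings in the range (\ref{range}) at which $\NL$ has opposite signs and exceeds the bound (\ref{main}) in modulus.

For MMSI no such restriction is needed.
Setting $\Omega=-\omega_m$ in Eq.~(\ref{n}), we find that $S(-\omega_m)=0$ at
\begin{equation}
\label{zero}
\Delta_\pm=\frac{\omega_m}{2}+\frac{\vartheta\pm\zeta}{T}\pmod{\fsr},\qquad
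\zeta=\arccos\Big(|\rho|\cos\vartheta\cos\frac{\omega_mT}{2}\Big).
\end{equation}
Both solutions exist at any finesse.
At these detunings the cooling sideband has
\begin{equation}
n=-2\sin(\omega_mT/2)\,\sin(\omega_mT/2\pm\zeta).
\end{equation}
This is nonzero for $0<\omega_m<\fsr/2$, because $|\cos\zeta|<\cos(\omega_mT/2)$ there.
The light then cools without heating.
The zeros are sign changes of a real function, so they also survive the weak frequency dependence of $\psi$ that we neglected.

At high finesse, for $\omega_mT\ll|\sin\vartheta|$ and $\gamma T\ll\sin^2\vartheta$, one of the solutions becomes
\begin{equation}
\Delta\approx\frac{\omega_m}{2}-\frac{g_\omega}{2g_\gamma}\Big(\gamma+\frac{T\omega_m^2}{4}\Big).
\end{equation}
This is the detuning of Ref.~\cite{Elste} with a shift.
The additional phonon number attributed in Ref.~\cite{T20} to the finite free spectral range is therefore not a limit on cooling.
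The limits set by internal loss and by the finite coupling strength~\cite{Weiss,T20} remain.

The cancellation extends to a larger class of systems.
Replace the backstop mirror by any closed immobile network, and place any immobile two-port network in front of the movable mirror, both lossless and reciprocal.
This covers a membrane inside or outside a one-sided cavity, and MMSI with power recycling.
The calculation of Sect.~\ref{MS} used only $|Z|=1$. It still holds, with $2\theta$ now the phase of $\rho Z$ and with $DT/2$ replaced by $-\frac12\ln|\rho|-i\theta$.
The front network only multiplies $f$ by $C_2^*C_2'$, where $C_2$ is the amplitude that it delivers to the mirror.
By Eq.~(\ref{flux}), applied to the closed network, $\theta$ increases without bound with $\omega$.
By Eq.~(\ref{n}), $n$ has the sign $(-1)^j$ wherever $\theta+\theta'-\vartheta=j\pi$.
Hence, for any $\omega_m$, an exact zero of $S(-\omega_m)$ lies between any two consecutive drive frequencies of this kind. Its position does not depend on the front network.

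For a highly reflecting membrane that faces a plain mirror, $\vartheta=0$. At $\omega_mT\ll1$, Eq.~(\ref{zero}) gives
\begin{equation}
\Delta_\pm\approx\frac{\omega_m}{2}\pm\sqrt{\frac{\tau^2}{T^2}+\frac{\omega_m^2}{4}},
\end{equation}
measured from the resonance of the closed part.
This recovers the two-mode result of Ref.~\cite{Yanay}, with $|\tau|/T$ as the tunnelling rate.
It also applies with no front network at all, that is, to an ordinary Fabry-Perot cavity with a movable input mirror.

\section{Summary}
\label{Su}
We derived the linearized output field and the stochastic backaction force for any lossless reciprocal network with one open port. Both are governed by one real symmetric amplitude.

Near an isolated resonance they follow from the Langevin equations (\ref{La})--(\ref{LF}), whose three coupling constants are fixed by the static reflection coefficient.
The error obeys Eq.~(\ref{main}), and condition (\ref{new}) replaces condition (\ref{old}). There is no lower limit on the decay rate.

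The dissipative constant is always given by the full derivative of the decay rate, including in the Fabry-Perot cavity.

The Fano cancellation of the heating noise is exact at any finesse in MMSI and in one-sided cavities with a membrane. For MMSI it occurs at the detunings (\ref{zero}).

We did not treat internal loss, additional ports, or the optical spring, which also involves second derivatives with respect to $x$.

\appendix
\section{Accuracy of the Langevin equations}
\label{App}
Here we prove Eq.~(\ref{main}). We bound $\chi$ in the complex disc $|\Delta|\le\Lambda$, approximate it by a linear function, and identify the resulting coefficients.

We start with the background phase.
The function $\R$ is meromorphic in the plane and unimodular on the real axis. By Eq.~(\ref{flux}), it is bounded by one in the upper half-plane.
By the factorization theorem for inner functions~\cite{Garnett}, such a function is a Blaschke product over its zeros, times a constant phase, times $e^{iT_\infty\omega}$ with $T_\infty\ge0$.
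Let $\omega_j$ be the poles other than $\omega_p$, counted with multiplicity, and let $\gamma_j=-2\,\mathrm{Im}\,\omega_j$.
For $h=2\,\mathrm{Im}\,\eta$ and $y>0$ we then have
\begin{equation}
h=T_\infty y+\frac12\sum_j\ln\Big(1+\frac{2y\gamma_j}{|\omega-\omega_j^*|^2}\Big),\qquad
T_b=T_\infty+\sum_j\frac{\gamma_j}{|\omega_c-\omega_j|^2}.
\end{equation}
In the disc, Eq.~(\ref{Lambda}) gives $|\omega-\omega_j^*|\ge\frac34|\omega_c-\omega_j|$.
Since $\ln(1+z)\le z$, and since $h$ is odd in $y$, we find throughout the disc
\begin{equation}
\label{h}
0\le h/y\le\tfrac{16}{9}T_b,\qquad|h|\le\tfrac49 .
\end{equation}

Next we insert Eq.~(\ref{fact}) into Eq.~(\ref{wbound}).
We have $|D|^2=|\Delta|^2+\gamma^2/4+\gamma y$ and $|\bar D|^2=|\Delta|^2+\gamma^2/4-\gamma y$, so that
\begin{equation}
\|\chi\|^2\le\frac{|\omega|}{\ell}e^{|y|\ell/c}\Big[\gamma\cosh h+\Big(|\Delta|^2+\frac{\gamma^2}{4}\Big)\frac{\sinh h}{y}\Big].
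\end{equation}
By Eqs.~(\ref{Lambda}) and (\ref{h}), $|\omega|e^{|y|\ell/c}\le1.61\,\omega_c$, $\cosh h\le1.11$, and $\sinh(h)/y\le1.84\,T_b$. Thus
\begin{equation}
\label{chibound}
\|\chi\|^2\le\frac{3\omega_c}{\ell}\Big[\gamma+T_b\Big(|\Delta|^2+\frac{\gamma^2}{4}\Big)\Big].
\end{equation}
In particular, the singularity of $\chi$ at $\omega_p$ is removable, and $\chi$ is analytic in the disc.
On the circle $|\Delta|=\Lambda$ we have $\|\chi\|\le2W_\Lambda$, because $\gamma\le\Lambda$.
At real frequencies we have $\|\chi\|\le\sqrt3\,W$. Since $\|J\sigma\|\le1$, this proves $|N|\le3WW'$.

Let $\chi_1$ be the linear function of $\omega$ that equals $\chi$ at $\omega_p$ and $\omega_p^*$.
Cauchy's formula for the interpolation error reads
\begin{equation}
\xi\equiv\chi-\chi_1=\frac{\Delta^2+\gamma^2/4}{2\pi i}\oint_{|z|=\Lambda}\frac{\chi(\omega_c+z)\,dz}{(z^2+\gamma^2/4)(z-\Delta)}.
\end{equation}
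In the range (\ref{range}), the two factors in the denominator are at least $3\Lambda^2/4$ and $\Lambda/2$ in modulus.
Hence $\|\xi\|\le\frac{16}{3}W_\Lambda\varepsilon^2$ at real frequencies.

Put $N_1=\chi_1^\top J\sigma\chi_1'$ and $E=W_\Lambda(W\varepsilon'^2+W'\varepsilon^2)$.
Equations (\ref{W}) and (\ref{range}) imply
\begin{equation}
\label{eps}
\varepsilon^2\le\tfrac12,\qquad\varepsilon W_\Lambda\le W,
\end{equation}
and likewise at $\omega'$. Therefore $W_\Lambda^2\varepsilon^2\varepsilon'^2\le E/(2\sqrt2)$, and
\begin{equation}
\label{N1}
|N-N_1|\le\|\chi\|\|\xi'\|+\|\xi\|\|\chi'\|+\|\xi\|\|\xi'\|
\le\Big(\frac{16}{\sqrt3}+\frac{128}{9\sqrt2}\Big)E\le20E .
\end{equation}

It remains to compare $N_1$ with $\NL$.
The function $N_1$ is symmetric and of first degree in each argument, so it has the form
\begin{equation}
\xz N_1=\gamma b_0+b_1(\Delta+\Delta')+b_2\big(\Delta\Delta'+\gamma^2/4\big).
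\end{equation}
The relation $\chi^*=J\chi$ continues to $\chi(\omega^*)^*=J\chi(\omega)$.
The interpolation points are complex conjugates, so $\chi_1$ obeys the same relation.
It follows that $N_1$ is real at real frequencies, and $b_0$, $b_1$, $b_2$ are real.
At $\omega=\omega'=\omega_p^*$ we have $N_1=N$, and Eq.~(\ref{pole}) gives $b_0+ib_1=g_\omega+ig_\gamma$.
Thus $b_0=g_\omega$ and $b_1=g_\gamma$ exactly.

At $\omega=\omega'=\omega_c$ we have $N=\NL$ by Eq.~(\ref{diag}).
Applying Eq.~(\ref{N1}) at this point, we get $|b_2-g_\phi|/\xz\le40W_\Lambda W_0/\Lambda^2$, where $W_0\le\min(W,W')$ is the value of $W$ at $\Delta=0$.
Since $|\Delta\Delta'+\gamma^2/4|\le|DD'|$,
\begin{equation}
\label{N2}
|N_1-\NL|\le40W_\Lambda W_0\,\varepsilon\varepsilon'\le20W_\Lambda W_0(\varepsilon^2+\varepsilon'^2)\le20E .
\end{equation}
Adding Eqs.~(\ref{N1}) and (\ref{N2}) gives the first inequality in Eq.~(\ref{main}). The second follows from Eq.~(\ref{eps}).

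\end{document}
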